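# Exact absorber response in Quasi-steady-state cosmology

Claude

*Autonomous unpublished manuscript*

**Keywords:** Action-at-a-distance electrodynamics; Wheeler–Feynman absorber theory; Quasi-steady-state cosmology; Matter creation; Frozen magnetic field

**Abstract.** In action-at-a-distance electrodynamics the direction of radiation must be supplied by the response of the universe. For Quasi-steady-state cosmology this response has so far been tested with absorption integrals built from a static refractive index. This work solves the time-symmetric equation itself, in linear response, for a cold plasma with matter creation. The future absorber is never perfect, because a magnetic field remains frozen at future infinity. If creation is continuous there is nevertheless exactly one solution. It is retarded up to an error $O(1/\omega_pP)$, uniformly in wavelength and emission epoch, where $\omega_p$ is the plasma frequency and $P$ the expansion time. If any part of the creation is sudden this fails, however dense the plasma. Strong collisions restore retardation with an exponentially small error. In the steady-state limit the surviving amplitude is found as an explicit product for a general passive medium.

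## 1. Introduction

Forces acting directly between particles are older than the idea of a field. Their relativistic form, due to Schwarzschild, Tetrode and Fokker [1], follows from the action

$$
-\sum_a\int m_a\,ds_a-\sum_{a<b}e_ae_b\iint\delta(s_{AB}^2)\,\eta_{ik}\,dx_a^i\,dx_b^k .
$$

The delta function occupies both halves of the light cone, so each charge produces half the sum of its retarded and advanced potentials. Wheeler and Feynman (WF) [2] showed that a perfectly absorbing universe can turn this into the observed retarded interaction.

Hogarth [3] and Hoyle and Narlikar [4] carried the argument into cosmology. They integrate an absorption coefficient $k$ along the future and past light cones, obtaining $I_R$ and $I_A$. A model is accepted if $I_R$ diverges and $I_A$ converges. Deshpande [5] showed that Quasi-steady-state cosmology (QSSC) [6] passes this test at every epoch, and concluded that its interactions are fully retarded.

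The future absorber has remained in dispute. Davies [7] found the plasma of the steady-state model ineffective and appealed to discrete bodies. Ibison [8] argued that radiation is thermalised when it is redshifted to the plasma frequency. Lear [9] proposed virtual absorbers at the horizon. Imperfect absorption has been described by phenomenological response factors [4, 10], and exact plasma modes are known in de Sitter space without creation [11]. To my knowledge the time-symmetric equation has not been solved in a universe with creation.

The test needs such a check. The divergence of $I_R$ comes from the law $k\sim\omega_p/\omega$ as $\omega\to0$, which describes evanescence at a fixed frequency. In a homogeneous universe it is the comoving wave number that is fixed. The frequency of the wave then tends to $\omega_p$ and never enters the range that causes the divergence.

Here we solve the equation and find the following.

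1. Advanced solutions are excluded, but the purely retarded solution is also inconsistent for a general source.
2. With continuous creation the solution exists, is unique, and is retarded up to $O(1/\omega_pP)$.
3. With sudden creation a finite fraction of the wave survives as $\omega_pP\to\infty$. We compute this fraction.
4. Strong collisions make the error exponentially small for either kind of creation.
5. The true future optical depth of the steady-state model is finite, and has an exact formula.

Three ingredients are borrowed. The use of incoming and outgoing fields goes back to Dirac [12]. Flux freezing in a conducting universe is standard [13]. The production of a static magnetic field by sudden creation of plasma is due to Jiang and to Wilks, Dawson and Mori [14].

## 2. Quasi-steady-state cosmology

We use Gaussian units with the speed of light equal to one. The line element is

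$$
ds^2=d\tau^2-S^2d\mathbf x^2=S^2(dt^2-d\mathbf x^2),\qquad S=e^{\tau/P}S_1(\tau),\qquad -\infty<t<0 .
$$

Here $S_1$ is any smooth positive function of period $Q$. The case treated in [5] is $S_1=1+\eta\cos(2\pi\tau/Q)$, typically with $P=20Q$. We take $P$ as the unit of time. A dot denotes $d/d\tau$, and $h=\dot S/S$.

The electron density $N>0$ has period $Q$, so matter must be created. We allow two contributions:

- a continuous rate $\Gamma=d\ln(NS^3)/d\tau\ge0$, smooth on each closed cycle;
- a burst at each $\tau_n=nQ$, which multiplies $N$ by $\rho\ge1$.

Periodicity requires $\int_0^Q\Gamma\,d\tau+\ln\rho=3Q$. Creation is *continuous* if $\rho=1$. New matter is neutral and is born at rest. The ions are fixed, and the electrons feel a smooth periodic friction $\nu(\tau)\ge0$. We write $w=\omega_p=(4\pi Ne^2/m_e)^{1/2}$.

Let $A$ be the real amplitude of a transverse mode of the potential, with comoving wave number $q>0$. The momentum $\pi_e=m_eSv$ of an electron obeys $\dot\pi_e=-e\dot A-\nu\pi_e$. Averaging over dates of birth gives the mean momentum $-eu$, where

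$$
u(\tau)=\int_{-\infty}^{\tau}\frac{(NS^3)(\tau')}{(NS^3)(\tau)}\exp\Big(-\int_{\tau'}^{\tau}\nu\Big)\dot A(\tau')\,d\tau' . \tag{1}
$$

In a static universe this medium has $k\simeq w/\omega$ at low frequency when $\nu=0$, and $k\simeq w^2\nu/2\omega^3$ at high frequency. These are the two laws used in [5].

Let $j(t)$ be an integrable source with compact support in $t<0$, and put $\|j\|=\int|j|\,dt$. By conformal invariance $A_{tt}+q^2A=J$, where $J=j-S^2w^2u$. Half the sum of the retarded and advanced potentials of all currents gives the WF equation

$$
A(t)=\int_{-\infty}^{0}\frac{\sin q|t-t'|}{2q}\,J(t')\,dt',\qquad \int_{-\infty}^0|J|\,dt<\infty . \tag{2}
$$

Our problem is the coupled system (1), (2).

Write $w=\lambda w_1(\tau)$, with a fixed profile $w_1$ of maximum one. Thus $\lambda$ is the peak value of $\omega_pP$. For $N=10^{-7}\,\mathrm{cm^{-3}}$ and $P=10^{12}$ years it is about $6\times10^{20}$. We assume $\lambda\ge\lambda_0$ throughout, and consider two regimes.

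- **Regime I:** $\nu$ is a fixed function, possibly zero.
- **Regime II:** $\nu=\nu_0\nu_1(\tau)$, with $\nu_1>0$ fixed and $\nu_*\le\nu_0\le\lambda$.

The large constants $\lambda_0,\nu_*,C$ and the small constant $\delta>0$ depend only on $Q$ and the fixed profiles.

Put $p=q/S$ and $X=(B,D,Y)=(qA,\,A_t,\,Swu)$. Then $B$ and $-D$ are the conformal magnetic and electric amplitudes. Since $(Sw)^{\cdot}/(Sw)=(\Gamma-h)/2$, between bursts we have

$$
\dot B=pD,\qquad \dot D=-pB-wY+j/S,\qquad \dot Y=wD-gY,\qquad g=\nu+\tfrac12(\Gamma+h). \tag{3}
$$

At a burst $B$ and $D$ are continuous and $Y\to Y/\sqrt\rho$. The mean of $g$ over a cycle is at least $1/2$. Hence, for bounded $D$, formula (1) selects the only $Y$ that is bounded in the past.

The system is invariant under $(\tau,q)\to(\tau+Q,qe^Q)$, with a rescaling of $j$ that preserves $\|j\|$. We may therefore take $q=\lambda\kappa$ with $1\le\kappa\le e^Q$. Define

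$$
\omega=\sqrt{p^2+w^2},\qquad s=w/\omega,\qquad c=p/\omega .
$$

The functions $s$ and $c$ depend on $\kappa$ but not on $\lambda$, and

$$
s\le Ce^{\tau},\qquad c\le Ce^{-\tau},\qquad sc\le Ce^{-|\tau|},\qquad \omega\ge\lambda/C . \tag{4}
$$

Between bursts the logarithmic derivatives of $s$, $c$ and $\omega$ are bounded by $C$.

## 3. Evaluation of the absorber response: retarded and advanced waves

We separate the propagating wave $z=x+iD$ from the magnetostatic amplitude $m$ by setting

$$
x=cB+sY,\qquad m=sB-cY .
$$

Using $\dot s=\tfrac12sc^2(\Gamma-h)$ and $\dot c=-\tfrac12cs^2(\Gamma-h)$, equations (3) become

$$
\begin{aligned}
\dot x&=\omega D-gs^2x+sc(\nu+h)\,m,\\
\dot D&=-\omega x+j/S,\\
\dot m&=-gc^2m+sc(\nu+\Gamma)\,x .
\end{aligned} \tag{5}
$$

At a burst $c\to rc$ and $s\to\sqrt\rho\,rs$, where $r=(c^2+\rho s^2)^{-1/2}$. It follows that

$$
x\to rx,\qquad m\to\frac{m}{\sqrt\rho\,r}+\mu x,\qquad \mu=\frac{\rho-1}{\sqrt\rho}\,rsc . \tag{6}
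$$

Both $r$ and $1/(\sqrt\rho\,r)$ are at most one. A subscript $n$ denotes the value just before the burst at $\tau_n$. Equations (5) and (6) are exact.

### 3.1 Past and future infinity

Write $\tau_+=\max(\tau,0)$ and $\tau_-=\min(\tau,0)$. Without the coupling to $x$, the propagator of $m$ is

$$
\Phi(\tau',\tau)=\exp\Big(-\int_{\tau'}^\tau gc^2\Big)\prod_{\tau'<\tau_l\le\tau}\frac1{\sqrt\rho\,r_l}\ \le\ Ce^{-(\tau_--\tau'_-)/2}.
$$

The bound holds because $g$ has mean at least $1/2$ and $c^2-\mathbf 1_{\tau<0}$ is integrable.

**The past.** Put $\vartheta=qt+\int_{-\infty}^\tau(\omega-p)\,d\tau'$, so that $\dot\vartheta=\omega$, and let $Z=ze^{i\vartheta}$. By (4) and the bound on $\Phi$, a solution bounded in the past satisfies, for some $\zeta\in\mathbb C$,

$$
\begin{aligned}
m(\tau)&=\int_{-\infty}^\tau\Phi(\tau',\tau)\,sc(\nu+\Gamma)x\,d\tau'+\sum_{\tau_n\le\tau}\Phi(\tau_n,\tau)\mu_nx_n,\\
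Z(\tau)&=\zeta+i\int_{-\infty}^{t} je^{i\vartheta}dt'+\int_{-\infty}^\tau e^{i\vartheta}\big[sc(\nu+h)m-gs^2x\big]d\tau'+\sum_{\tau_n\le\tau}e^{i\vartheta_n}(r_n-1)x_n .
\end{aligned} \tag{7}
$$

On $(-\infty,\tau_*]$ the kernels in (7) have total mass $O(e^{\tau_*})$. For $\tau_*$ sufficiently negative the equations are therefore a contraction. So each $\zeta$ determines exactly one solution bounded in the past. It has $m,Y=O(e^\tau)$ and

$$
(B+iD)e^{iqt}\to\zeta\qquad(\tau\to-\infty).
$$

We call $\zeta$ the incoming amplitude. The *retarded solution* $X_{\rm ret}$ is the one with $\zeta=0$, and it vanishes before the source acts.

In regime I the choice of $\tau_*$ is uniform in $\lambda$ and $\kappa$. In regime II the constants in this argument may depend on $\nu_0$, but we use only its qualitative conclusions there.

**The future in regime I.** First drop the source and the terms that couple $z$ to $m$. With $\alpha=gs^2$ and $\mathcal E=x^2+D^2-(\alpha/\omega)xD$, equations (5) give

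$$
\dot{\mathcal E}=-\alpha\mathcal E-(\alpha/\omega)^{\cdot}\,xD .
$$

Both $\alpha/\omega$ and its derivative are $O(s^2/\lambda)$. A burst multiplies $\mathcal E$ by at most $1+Cs^2/\lambda$. Also $\int_{\tau'}^\tau\alpha\ge(\tau_+-\tau'_+)/2-C$. For large $\lambda$ the propagator of $z$ is therefore bounded by $Ce^{-(\tau_+-\tau'_+)/8}$.

By (4), the dropped couplings, including the $\mu_n$, have total mass at most $C$. Gronwall's inequality then bounds the full forward propagator by $C$, and

$$
\sup_\tau|X|\le C(|\zeta|+\|j\|). \tag{8}
$$

Variation of constants gives $z=O(e^{-\tau/8})$ as $\tau\to\infty$, and (5), (6) show that $m$ converges. Thus $D$ and $Y$ decay exponentially, while $B\to m(\infty)$.

**The future in regime II.** Choose $\nu_*$ so that $g\ge\delta\nu_0$ everywhere. Without a source $(|X|^2)^{\cdot}=-2gY^2$, and bursts do not increase $|X|$. So (8) holds with $C=1$.

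For $p=0$ the system for $(D,Y)$ is periodic. It contracts strictly over a cycle, because $Y\equiv0$ would force $D\equiv0$. Since $pB=O(e^{-\tau})$, the pair $(D,Y)$ again decays exponentially and $B$ converges.

In both regimes, then, the electric field is absorbed but a magnetic field can remain. By linearity,

$$
B(\infty)=\beta(j)+\operatorname{Re}(\mathcal T\zeta). \tag{9}
$$

Here $\beta(j)$ is the frozen field of the retarded solution. The complex number $\mathcal T(q)=\mathcal T(qe^Q)$ is the transmission coefficient of the universe. We write $T=\operatorname{Re}\mathcal T$.

The two quantities are related. In regime I, let the source stop at an early time $\tau_*$, and put $\zeta_j=i\int je^{i\vartheta}dt$. By (7), at time $\tau_*$ the retarded solution differs by $O(e^{\tau_*})\|j\|$ from the source-free solution with incoming amplitude $\zeta_j$. The forward propagator is bounded, so

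$$
\beta(j)=\operatorname{Re}(\mathcal T\zeta_j)+O(e^{\tau_*})\|j\| . \tag{10}
$$

The error is of the order of $w/p$ at emission. Hence $\mathcal T$ measures the survival of radiation emitted well above the plasma frequency.

### 3.2 The self-consistency condition

Any solution of (1), (2) has bounded $B$, $D$ and $Y$, so it belongs to the family just constructed. Conversely, every member of that family has $\int|J|\,dt\le\|j\|+\int w|Y|\,d\tau<\infty$.

The quantity $Z_0=(B+iD)e^{iqt}$ obeys $dZ_0/dt=iJe^{iqt}$. Equation (2) is equivalent to

$$
Z_0(t)=\frac i2\Big(\int_{-\infty}^t-\int_t^0\Big)Je^{iqt'}dt',
$$

that is, to $Z_0(-\infty)+Z_0(0)=0$. These two limits are $\zeta$ and the real number $B(\infty)$. So $\zeta=-B(\infty)$, and (9) gives

$$
(1+T)\,\zeta=-\beta(j),\qquad \zeta\in\mathbb R . \tag{11}
$$

If the field vanishes after the source stops, then $B(\infty)=0$ and $\zeta=0$. In that case the field also vanishes before the source starts.

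It remains to see that $\beta$ is not identically zero. Define $\ell(\tau)$ by requiring $B(\infty)=\ell(\tau)\cdot X(\tau)$ for all source-free solutions. Then $\beta(j)=\int\ell_D\,j\,dt$, and

$$
\dot\ell_B=p\ell_D,\qquad \dot\ell_D=-p\ell_B-w\ell_Y,\qquad \dot\ell_Y=w\ell_D+g\ell_Y .
$$

At a burst $\ell_Y\to\sqrt\rho\,\ell_Y$. A solution starting from $(1,0,0)$ at a late time $\tau'$ has $B(\infty)=1+O(\int_{\tau'}^\infty p)\ne0$. The evolution is invertible, so $\ell$ never vanishes.

Suppose that $\ell_D=0$ on an interval longer than $Q$. There $\ell_B$ is constant and $\ell_Y=-q\ell_B/(Sw)$. The third equation then gives $(\nu+\Gamma)\ell_Y=0$, and the jump rule gives $(\rho-1)\ell_Y=0$ at a burst. Some creation occurs in the interval, so $\ell_Y$ vanishes somewhere in it. Then $\ell_B=0$ and $\ell=0$, which is a contradiction.

**Result 1.** *In both regimes and for every $q$, the solutions of the WF equation correspond one to one to the roots of (11). A purely advanced solution is possible only if the source leaves no field outside its own time of action. The purely retarded solution is consistent if and only if $\beta(j)=0$. This is a nontrivial linear restriction on the sources supported in any given interval longer than $Q$.*

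### 3.3 Continuous creation

Work in regime I. Let $\Phi_n=\Phi(\tau_n,\infty)$ and

$$
F(\tau)=\Phi(\tau,\infty)\,sc(\nu+\Gamma)/\omega .
$$

By (4), $F$ vanishes at both infinities, and its supremum and total variation are at most $C/\lambda$. Substitute $x=(j/S-\dot D)/\omega$ in the first integral of (7), taken up to $\tau=\infty$. Integration by parts turns it into $\int Fj\,dt+\int D\,dF$. With (8),

$$
B(\infty)=\sum_n\mu_n\Phi_nx_n+O\Big(\frac{|\zeta|+\|j\|}{\lambda}\Big). \tag{12}
$$

If $\rho=1$, every $\mu_n$ vanishes. Then $|\mathcal T|\le C/\lambda$ and $|\beta(j)|\le C\|j\|/\lambda$. For large $\lambda$, equation (11) has exactly one root, and $|\zeta|\le C\|j\|/\lambda$. We apply (8) to the source-free difference $X-X_{\rm ret}$.

**Result 2.** *In regime I with continuous creation, the WF equation has exactly one solution for every $q$ and every source, and*

$$
\sup_\tau|X-X_{\rm ret}|\le \frac{C}{\lambda}\,\|j\| .
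$$

*The constant is independent of the wave number and of the emission epoch. The statement includes $\nu=0$.*

By the theorems of Plancherel and Minkowski, the same estimate holds in the $L^2$ norm for transverse sources of arbitrary spatial shape. In particular, the field present before the source acts is $O(1/\lambda)$.

### 3.4 Sudden creation

Remain in regime I and allow $\rho>1$. We evaluate the limit, as $\lambda\to\infty$, of the spectral average

$$
\langle|\mathcal T|^2\rangle=\frac1Q\int_1^{e^Q}|\mathcal T(\lambda\kappa)|^2\,\frac{d\kappa}{\kappa}.
$$

Take $j=0$ and $|\zeta|=1$. Between bursts,

$$
\dot Z=-\tfrac12\alpha Z-\tfrac12\alpha\bar Ze^{2i\vartheta}+sc(\nu+h)me^{i\vartheta}.
$$

Both $\dot Z$ and $\dot m$ are bounded, while $\dot\vartheta\ge\lambda/C$. After integration by parts, the last two terms contribute $O(1/\lambda)$ over a cycle. Up to this error, the cycle following $\tau_l$ multiplies $z$ by

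$$
\exp\Big(-i\lambda\Theta_l-\frac12\int_{\tau_l}^{\tau_{l+1}}\alpha\,d\tau\Big),\qquad \Theta_l(\kappa)=\int_{\tau_l}^{\tau_{l+1}}\sqrt{\kappa^2/S^2+w_1^2}\,d\tau .
$$

By (6), a burst sends $z$ to $\frac12(1+r)z-\frac12(1-r)\bar z$.

Fix a large integer $L$. The terms of (12) with $|n|>L$ total $O(e^{-LQ})$. By (7), $z_{-L}=\zeta e^{-i\vartheta_{-L}}+O(e^{-LQ})$. Iterating the two maps gives, uniformly in $\kappa$,

$$
\mathcal T e^{i\vartheta_{-L}}=\sum_{n=-L}^{L}\sum_{\epsilon}a_{n,\epsilon}(\kappa)\exp\Big(-i\lambda\sum_{l=-L}^{n-1}\epsilon_l\Theta_l\Big)+O(e^{-LQ})+O_L(\lambda^{-1}). \tag{13}
$$

The signs $\epsilon_l=\pm1$ record whether the wave has been conjugated an even or an odd number of times. The coefficients $a_{n,\epsilon}$ are real, continuous and independent of $\lambda$. At each burst the squares of the two branching factors add up to $(1+r^2)/2$. Hence $\sum_\epsilon a_{n,\epsilon}^2$ tends to $\mu_n^2\Phi_n^2W_n$ as $L\to\infty$, where

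$$
W_n=\exp\Big(-\int_{-\infty}^{\tau_n}gs^2\Big)\prod_{l<n}\frac{1+r_l^2}{2}.
$$

The phases of two different terms in (13) differ by $\lambda\sum_ld_l\Theta_l$, with integers $d_l$ not all zero. The coefficient of $\kappa^{2k}$ in the Taylor series of $\sum_ld_l\Theta_l$ at zero is

$$
\binom{1/2}{k}\Big(\int_0^QS^{-2k}w_1^{1-2k}d\tau\Big)\sum_ld_l\,e^{-2klQ}.
$$

By the Vandermonde determinant, this cannot vanish for all $k\ge1$. The phase difference is therefore a nonconstant real-analytic function, with finitely many stationary points in $[1,e^Q]$. The Riemann–Lebesgue lemma removes every cross term from the average. Letting first $\lambda\to\infty$ and then $L\to\infty$, we obtain

$$
\mathcal L:=\lim_{\lambda\to\infty}\langle|\mathcal T|^2\rangle=\frac1Q\int_1^{e^Q}\sum_n\mu_n^2\Phi_n^2W_n\,\frac{d\kappa}{\kappa}. \tag{14}
$$

This is positive exactly when $\rho>1$.

**Collisionless plasma created entirely in bursts.** Let $\nu=\Gamma=0$ and $a=e^Q$, so that $\rho=a^3$. Put $\chi=1-1/\rho$ and $v=w^2/p^2$. Between bursts $\dot v=-2gv$. So $\exp(-\int gs^2)$ is the ratio of the final and initial values of $1/c$, and $\exp(-\int gc^2)$ is the corresponding ratio for $s$. The products telescope:

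$$
\mu_n\Phi_n=\chi c_n\prod_{l>n}\frac{v_l+1/\rho}{v_l+1},\qquad W_n=\frac1{c_n}\prod_{l<n}\frac{r_l(1+r_l^2)}2,\qquad r_l^2=\frac{1+v_l}{1+\rho v_l}.
$$

Now $v_l=v_0a^{2l}$ and $v_0\propto\kappa^{-2}$. The sum and the integral in (14) therefore combine into

$$
\mathcal L=\frac{\chi^2}{2Q}\int_0^\infty\frac{dv}{v\sqrt{1+v}}\ \prod_{l<0}\frac{r_l(1+r_l^2)}2\ \prod_{l>0}\Big(\frac{v_l+1/\rho}{v_l+1}\Big)^2,\qquad v_l=va^{2l}. \tag{15}
$$

The shape of the oscillation has dropped out.

To bound (15), note that $r(1+r^2)/2\ge r^2$. Convexity of $\xi\mapsto\ln(1+ye^\xi)$, for $y>0$, gives

$$
r_l^2\ge\Big(\frac{1+av_l}{1+av_{l+1}}\Big)^{3/2},\qquad \frac{v_l+1/\rho}{v_l+1}\ge\Big(\frac{1+1/v_{l+1}}{1+1/v_l}\Big)^{3/2}.
$$

With $V=av$, the first product in (15) is thus at least $(1+V)^{-3/2}$, and the second is at least $(1+1/V)^{-3}$. Also $(1+v)^{-1/2}\ge(1+V)^{-1/2}$. Hence

$$
\mathcal L\ge\frac{\chi^2}{2Q}\int_0^\infty\frac{V^2\,dV}{(1+V)^5}=\frac{\chi^2}{24Q}.
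$$

**Result 3.** *In regime I the mean-square transmission has the limit (14), which vanishes if and only if creation is continuous. For a collisionless plasma created entirely in bursts, the limit is (15) and depends only on $Q/P$. With $P$ restored,*

$$
\mathcal L\ \ge\ \frac{P}{24Q}\big(1-e^{-3Q/P}\big)^2 .
$$

For $P=20Q$ the limiting root-mean-square amplitude exceeds $0.127$, whatever the value of $\eta$.

This affects the solution itself. By (10), early short pulses with suitable timing have $|\beta|/\|j\|$ arbitrarily close to $|\mathcal T|$. By (8) and (11), any WF solution for such a source contains an incoming wave with $|\zeta|\ge|\beta|/C$. The estimate of Result 2 is therefore false whenever $\rho>1$.

### 3.5 Collisions

Now take regime II, with any $\rho$. The condition $p\ge w$ implies $\tau\le\tau^*$ for a fixed constant $\tau^*$. On $[\tau^*,\tau^*+1]$ the ratios $p/\lambda$ and $w/\lambda$ are bounded above and away from zero, and $g/\lambda$ is bounded. For large $\lambda$ this interval contains at least $\lambda/2$ disjoint subintervals of length $1/\lambda$ free of bursts.

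On each subinterval use the time variable $\lambda\tau$. The source-free system (3) then has coefficients within $O(1/\lambda)$ of constants that lie in a compact set. For those constant coefficients, $Y\equiv0$ forces $D\equiv0$ and then $B\equiv0$. By compactness,

$$
\lambda\int Y^2d\tau\ge\delta|X|^2,
$$

where $X$ is taken at the start of the subinterval.

Since $(|X|^2)^{\cdot}=-2gY^2$ and $g\ge\delta\nu_0$, each subinterval multiplies $|X|^2$ by at most $1-2\delta^2\nu_0/\lambda$. After renaming $\delta$, the whole interval multiplies $|X|$ by at most $e^{-\delta\nu_0}$. Thus $|\mathcal T|\le e^{-\delta\nu_0}$. Likewise $|\beta(j)|\le e^{-\delta\nu_0}\|j\|$ for sources that stop before $\tau^*$. We insert these bounds in (11).

**Result 4.** *In regime II the WF equation has exactly one solution, for any $\rho$. If the source acts only while $p\ge\omega_p$, then, with $P$ restored,*

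$$
\sup_\tau|X-X_{\rm ret}|\le\frac{\|j\|}{e^{\delta\nu_0P}-1}.
$$

## 4. Additional calculation: the steady-state limit

For $S=e^\tau$ the frozen field can be found exactly, at any density and for a much wider class of media. Let the medium have a real, bounded, integrable conductivity kernel $K$, with the factor $4\pi$ included. Assume that it is passive:

$$
\sigma(\xi)=\int_0^\infty K(\tau)e^{-\xi\tau}d\tau,\qquad \operatorname{Re}\sigma(\xi)\ge0\quad\text{for }\operatorname{Re}\xi\ge0 .
$$

The plasma of Section 2, with constant $N$ and $\nu$, has $K=w^2e^{-(3+\nu)\tau}$. The retarded field of a unit pulse emitted at $\tau=0$ obeys

$$
\ddot A+\dot A+K*\dot A+q^2e^{-2\tau}A=0,\qquad A(0)=0,\quad\dot A(0)=1,
$$

where $*$ is convolution on $(0,\infty)$. In vacuum $B(\infty)=\sin q$.

We use the Wiener–Lévy theorem [15] in the following form. Let $\varphi$ be the Laplace transform of a function in $L^1(0,\infty)$. If $G$ is holomorphic near the closure of $\varphi(\{\operatorname{Re}\xi\ge0\})$ and $G(0)=0$, then $G\circ\varphi$ is also such a transform.

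Take $\varphi=\sigma/(\xi+1)$. It is the transform of $K_1=K*e^{-\tau}$, which is integrable and $O(\tau)$. The function $1+\varphi$ is a ratio of two numbers with positive real part, so it avoids $(-\infty,0]$. This has two consequences.

- The function $1/[(\xi+1)(1+\varphi)]$ is the transform of some $R\in L^1$.
- The function $\ln(1+\varphi)$ is the transform of some $K_2\in L^1$. The series $K_2=K_1-\frac12K_1*K_1+\cdots$ shows that $K_2=O(\tau)$ near zero.

Put $U(\tau)=\int_0^\tau R$. This is bounded, and $U(\infty)=1/(1+\varphi(0))$. The field equation becomes $A=U-q^2\,U*(e^{-2\tau}A)$, with solution

$$
A=\sum_{n\ge0}(-q^2)^nA_n,\qquad A_0=U,\qquad A_n=U*(e^{-2\tau}A_{n-1}).
$$

Since $|A_n|\le\|U\|_\infty^{n+1}/(2^nn!)$, the limit $\tau\to\infty$ may be taken term by term. Denoting transforms by hats,

$$
\hat A_n(\xi)=\frac{\hat A_{n-1}(\xi+2)}{\xi(\xi+1)(1+\varphi(\xi))},\qquad A_n(\infty)=U(\infty)\hat A_{n-1}(2).
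$$

Therefore

$$
B(\infty)=\sum_{n\ge0}\frac{(-1)^nq^{2n+1}}{(2n+1)!}\,T_n,\qquad T_n=\prod_{l=0}^n\frac1{1+\varphi(2l)} . \tag{16}
$$

Series of this type also occur in the theory of self-similar Markov processes [16].

For real $\xi>0$ we have $0\le\varphi(\xi)\le\|K\|_\infty/\xi^2$. So $T_n$ converges to a limit $T_\infty>0$, and

$$
\frac{T_n}{T_\infty}=\exp\sum_{l>n}\ln(1+\varphi(2l))=\exp\int_0^\infty e^{-(2n+1)\tau}\frac{K_2(\tau)}{2\sinh\tau}\,d\tau .
$$

The function $K_2/(2\sinh\tau)$ is integrable. Its exponential series under convolution therefore defines an $M\in L^1$ such that

$$
T_n/T_\infty=1+\int_0^\infty e^{-(2n+1)\tau}M(\tau)\,d\tau .
$$

Substitution in (16) gives

$$
B(\infty)=T_\infty\Big[\sin q+\int_0^\infty M(\tau)\sin(qe^{-\tau})\,d\tau\Big].
$$

The last integral tends to zero as $q\to\infty$, by the Riemann–Lebesgue lemma.

**Result 5.** *In the steady-state model with any such medium, a pulse leaves the frozen field $T_\infty\sin q+o(1)$ as $q\to\infty$. With $P$ restored,*

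$$
T_\infty=\prod_{l=0}^\infty\Big[1+\frac{P\,\sigma(2l/P)}{2l+1}\Big]^{-1}>0 .
$$

*The future optical depth $-\ln T_\infty$ is therefore always finite.*

For the collisionless plasma, $\sigma=w^2/(\xi+3)$ in our units. The products of Wallis and Euler give

$$
T_\infty=\prod_{n\ge1}\frac{4n^2-1}{4n^2+\Lambda^2}=\frac{\Lambda}{\sinh(\pi\Lambda/2)},\qquad \Lambda=\sqrt{\omega_p^2P^2-1}.
$$

Where the absorption integral gives infinity, the true optical depth is asymptotic to $\pi\omega_pP/2$.

## 5. Conclusion

The self-consistency test of [5] has been replaced by a solution of the time-symmetric equation. The exclusion of advanced waves is confirmed. The claim of full retardation is not exact, since the absorber leaves a frozen magnetic field.

With continuous creation, or with strong collisions, the solution is unique and retarded to within the bounds of Results 2 and 4. With sudden creation and fixed friction it is not even asymptotically retarded. The absorption integrals cannot see this difference, because the bounds on $S$ and $N$ that decide their convergence hold for both kinds of creation.

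These statements concern transverse fields in a homogeneous medium in linear response. Discrete opaque bodies are not included, and damping enters only through $\nu$ or $K$. The constants $C$, $\delta$, $\lambda_0$ and $\nu_*$ have not been evaluated. A burst represents creation that is fast compared with a plasma period, so slower creation episodes belong to the continuous case.

Finally, birth at rest is an initial condition on the medium. Result 2 with $\nu=0$ shows that this condition, together with the expansion, is enough to fix the electromagnetic arrow of time up to an error $O(1/\omega_pP)$, without any friction.

## References

1. K. Schwarzschild, Göttinger Nachrichten 128, 132 (1903); H. Tetrode, Z. Phys. 10, 317 (1922); A. D. Fokker, Z. Phys. 58, 386 (1929).
2. J. A. Wheeler and R. P. Feynman, Rev. Mod. Phys. 17, 157 (1945).
3. J. E. Hogarth, Proc. Roy. Soc. A 267, 365 (1962).
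4. F. Hoyle and J. V. Narlikar, Proc. Roy. Soc. A 277, 1 (1964); Rev. Mod. Phys. 67, 113 (1995).
5. K. S. Deshpande, *Action-at-a-distance electrodynamics in Quasi-steady-state cosmology*, arXiv:1311.4020.
6. F. Hoyle, G. Burbidge and J. V. Narlikar, Astrophys. J. 410, 437 (1993).
7. P. C. W. Davies, J. Phys. A 5, 1722 (1972).
8. M. Ibison, *Thermalization of starlight in the steady-state cosmology*, arXiv:0910.3004.
9. C. W. Lear, *Wheeler–Feynman absorbers on the light horizon*, arXiv:1611.05331.
10. C. K. Raju, *On Time. 5b: Electromagnetic time*, arXiv:0808.0767.
11. F. A. Asenjo, *Electromagnetic plasma waves in dark energy cosmology*, arXiv:2308.09875.
12. P. A. M. Dirac, Proc. Roy. Soc. A 167, 148 (1938).
13. M. S. Turner and L. M. Widrow, Phys. Rev. D 37, 2743 (1988).
14. C.-L. Jiang, IEEE Trans. Antennas Propag. 23, 83 (1975); S. C. Wilks, J. M. Dawson and W. B. Mori, Phys. Rev. Lett. 61, 337 (1988).
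15. I. M. Gelfand, D. A. Raikov and G. E. Shilov, *Commutative Normed Rings* (Chelsea, New York, 1964).
16. P. Patie, Ann. Inst. H. Poincaré Probab. Statist. 45, 667 (2009).
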